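\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bs}{\bar\sigma}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pf}{\medskip\noindent{\sl Proof}. \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{The largest electric field in a random composite with inclusions of finite conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The electric field between two inclusions of finite conductivity $k$ stays bounded as they approach each other. We show that it does not stay bounded in a large random composite, and we find its rate of growth. For overlapping random disks, the largest locally averaged field in a region of size $L$, divided by $(\log L)^\gamma$, converges almost surely to a positive constant, where $\gamma=\frac12-\frac2\pi\arctan\min(k,1/k)^{1/2}$. This establishes, in the continuum, the law predicted by Machta and Guyer in 1987. For non-overlapping random balls in any dimension $d$, the largest field is comparable to the largest amplification that any packing of diameter $(\log L)^{1/d}$ can produce. In the plane we determine the behavior of the corresponding exponents at low and at high contrast.
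\end{abstract}

\section{Introduction}
We study the size of the gradient of the solution to the conductivity equation when the inclusions are numerous and randomly placed. Let $D\subset\RR^d$ be a union of balls of radius one. Fix $0<k<\infty$, $k\neq1$, and put
$$\sigma=1+(k-1)\chi(D),\qquad K=\max(k,1/k).$$
The centers of the balls come from a Poisson process $\Pi$ of arbitrary intensity $z>0$, in one of two standard ways.
\begin{itemize}
\item[(N)] \emph{Non-overlapping balls}, $d\ge2$. The points of $\Pi$ carry independent uniform marks. A point is a center if no point with a smaller mark lies within distance $2$ of it. This is Mat\'ern's second hard-core model. Arbitrarily small gaps occur.
\item[(O)] \emph{Overlapping disks}, $d=2$. Every point of $\Pi$ is a center.
\end{itemize}
The potential produced by a uniform applied field $\xi$, $|\xi|=1$, is the solution to
\beq\label{eqn}
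\begin{cases}
\nabla\cdot\sigma\nabla u=0\quad\mbox{in }\RR^d,\\
\nabla u\mbox{ is stationary},\quad \mathbb E|\nabla u|^2<\infty,\quad\mathbb E\nabla u=\xi .
\end{cases}
\eeq
It is unique up to a constant. We ask how large $\nabla u$ becomes in the ball $B_L$ as $L\to\infty$. If failure begins where the field first exceeds a threshold, this determines how the strength of a sample depends on its size.

The study of fields between adjacent inclusions was prompted by the statistical analysis of damage in fiber composites by Babu\v{s}ka, Andersson, Smith and Levin \cite{BASL}. Bonnetier and Vogelius \cite{BV}, Li and Vogelius \cite{LV}, and Li and Nirenberg \cite{LN} proved that for fixed $k$ the gradient is bounded independently of the distance $\ep$ between the inclusions. For two disks, the optimal bound is of order $(K^{-1}+\sqrt\ep)^{-1}$ \cite{AKLLL,AKL}, and Lim and Yu \cite{LY} expressed the singular part of the solution through the Lerch transcendent. Sharp bounds for two spheres were obtained recently by Gong and Li \cite{GL}. The survey \cite{DY} describes the cases $k=0$ and $k=\infty$. In these estimates the number of inclusions is fixed. They do not give the growth of the field in a random sample with many inclusions.

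That question has a long history in physics. Duxbury, Beale and Leath \cite{DBL} argued that the strength of a random network decreases like a power of $\log L$. For planar networks of two kinds of resistors, Machta and Guyer \cite{MG} proposed that the largest current occurs at the neck of a rare funnel-shaped defect, and they predicted the growth $(\log L)^\gamma$ with
\beq\label{gamma}
\gamma=\frac{1-\alpha}2,\qquad \alpha=\alpha(K):=\frac4\pi\arctan\frac1{\sqrt K};
\eeq
see also \cite{CMG}. These arguments are heuristic. On the rigorous side, the large-scale regularity theory of stochastic homogenization \cite{AKM,AS,GNO,GO} gives upper bounds by powers of $\log L$. To our knowledge no matching lower bound was known.

To state our results, write $\av{f}{r}=(|B_r|^{-1}\int_{B_r}|f|^2)^{1/2}$ and
$$Y(x)=\av{\nabla u(x+\cdot)}{1},\qquad Y=Y(0).$$
In model (O) the interface has corners, where $\nabla u$ can be unbounded, so we measure the field by $Y(x)$. A conductivity $1+(k-1)\chi(D)$ is \emph{admissible} if $D$ is a union of open unit balls, which in model (N) must be disjoint. The \emph{amplification function} is
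\beq\label{Gamma}
\Gamma(R)=\sup\left\{\frac{\av{\nabla v}1}{\av{\nabla v}r}\ :\ 1\le r\le R,\ \sigma\mbox{ admissible},\ \nabla\cdot\sigma\nabla v=0\mbox{ in }B_r,\ \nabla v\not\equiv0\right\}.
\eeq
It is deterministic and does not depend on $z$.

\begin{theorem}\label{thmO}
In model {\rm(O)}, let $\gamma$ be given by \eqref{gamma}. There is a constant $J=J(k,z)\in(0,\infty)$ such that
\beq\label{tailO}
\lim_{t\to\infty}t^{-1/\gamma}\log\PP(Y>t)=-J
\eeq
and, almost surely,
\beq\label{maxO}
\lim_{L\to\infty}\frac{\max_{|x|\le L}Y(x)}{(\log L)^\gamma}=\Big(\frac2J\Big)^\gamma .
\eeq
\end{theorem}

\begin{theorem}\label{thmN}
In model {\rm(N)} there is $C=C(d,k,z)$ such that, almost surely, for all large $L$,
$$C^{-1}\,\Gamma\big((\log L)^{1/d}\big)\le\|\nabla u\|_{L^\infty(B_L)}\le C\,\Gamma\big((\log L)^{1/d}\big).$$
\end{theorem}

In model (N), let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\log\Gamma(R)/(d\log R)$ as $R\to\infty$. By Theorem \ref{thmN}, the largest field lies between $(\log L)^{\gamma_--o(1)}$ and $(\log L)^{\gamma_++o(1)}$.

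\begin{theorem}\label{thmE}
For all $d\ge2$ and $k\ne1$ we have $0<\gamma_-\le\gamma_+<1/d$. If $d=2$, then
\begin{align}
&\gamma_\pm=\frac{|k-1|}{4\sqrt3}+O(|k-1|^2)&&\mbox{as }k\to1,\label{low}\\
&C^{-1}\sqrt{\frac{\log K}K}\le\frac12-\gamma_\pm\le C\sqrt{\frac{\log K}K}&&\mbox{for }K\ge2,\label{high}
\end{align}
where $C$ is an absolute constant.
\end{theorem}

Thus the field is unbounded at every contrast and every density, and the exponents do not depend on the density. The largest values are produced collectively, by about $\log L$ inclusions. Since $\nabla u-\xi$ is the gradient of the homogenization corrector, \eqref{tailO} also gives the exact stochastic integrability of that gradient. The ratio of the slope in \eqref{low} to that of \eqref{gamma} is $\pi/\sqrt{12}$, the density of the densest packing of disks. We do not compute $J$ or prove that $\gamma_-=\gamma_+$, and we make no claim about lattice networks.

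The upper bounds combine large-scale regularity with a deterministic estimate below the homogenization scale, an argument familiar from \cite{AKM}. In model (O) that estimate is the theorem of Piccinini and Spagnolo \cite{PS}, whose extremal medium is the funnel of \cite{MG}. Two new arguments give the rest. The solution that realizes $\Gamma(R)$ need not be excited by a uniform field, and we show that it can be excited after clearing the inclusions from one suitably placed ball. For the existence of $J$, we show that a configuration with a very large field is close to a funnel on some circle. It can be cut along that circle and lengthened to any larger scale with asymptotically no loss.

Section 2 collects the tools, and section 3 estimates $\Gamma$ and proves Theorem \ref{thmE}. Two-sided tail bounds are derived in section 4 and the limit \eqref{tailO} in section 5. Section 6 passes from tails to maxima and completes the proofs of Theorems \ref{thmO} and \ref{thmN}.

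\section{Preliminary}
\subsection{Elliptic estimates and H-convergence}
A \emph{conductivity} is a measurable scalar function with values between $1$ and $k$. A \emph{solution for} $\sigma$ is a weak solution to $\nabla\cdot\sigma\nabla v=0$. Constants $c,C>0$ may depend on $d,k,z$, and $Q_r=(-r,r)^d$.

We use Caccioppoli's inequality and the following form of Meyers' estimate \cite{Me}. There is $\theta\in(0,1)$ such that, for every solution $v$ in $B_{2r}$ and every $S\subset B_r$,
\beq\label{meyers}
r^{-d/2}\|\nabla v\|_{L^2(S)}\le C(|S|/r^d)^\theta\av{\nabla v}{2r}.
\eeq
For a solution in a cube with affine boundary values, the corresponding bound holds up to the boundary. In model (N), the theorem of Li and Vogelius \cite{LV,LN} gives, for all admissible conductivities and all solutions in $B_2$,
\beq\label{LV}
\|\nabla v\|_{L^\infty(B_1)}\le C\av{\nabla v}2 .
\eeq

We also use standard facts on H-convergence \cite{JKO,Ta}. On a bounded domain, the symmetric matrix fields with eigenvalues between $1$ and $k$ form a compact metric space for this convergence. It is local, and it is weaker than $L^1$-convergence. The limit does not change if the coefficients are altered on sets of vanishing measure. Weak limits of solutions solve the limit equation, solutions and energies of Dirichlet problems converge, and the energy is lower semicontinuous. An H-limit of scalar fields lies between their harmonic and arithmetic weak limits.

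For $f\in L^2(\RR^d)^d$, let $P_\sigma f=\nabla v$, where $\nabla\cdot\sigma\nabla v=\nabla\cdot f$ and $\nabla v\in L^2(\RR^d)$. The operator $P_\sigma$ is bounded and self-adjoint on $L^2$. The function $\Gamma$ is nondecreasing, and
\beq\label{doubling}
\Gamma(TR)\le T^{d/2}\Gamma(R)\qquad(T,R\ge1).
\eeq

\begin{lemma}\label{basic}
{\rm(i)} Let $r\ge1$, and let $\sigma$ agree in $B_r$ with an admissible conductivity. If $f=0$ in $B_r$, then $\av{P_\sigma f}1\le C\Gamma(r)r^{-d/2}\|f\|_{L^2}$. If $f=0$ outside $B_1$, then $\|P_\sigma f\|_{L^2(|x|>r)}\le C\Gamma(r)r^{-d/2}\|f\|_{L^2}$.

{\rm(ii)} Let $\sigma$ be admissible, and let $v$ be a solution in $B_{2r}$ for any conductivity. Let $S\subset B_r\setminus B_{r/2}$ with $r\ge2$, or $S\subset B_r$ with $1\le r\le2$. If $|b|\le |k-1|\chi(S)$, then
$$\av{P_\sigma(b\nabla v)}1\le C\,\Gamma(r)\,(|S|/r^d)^\theta\av{\nabla v}{2r}.$$

{\rm(iii)} Let $R_n\to\infty$ and $0<\rho\le1$, and let $v_n$ be solutions in $B_{\rho R_n}$ for admissible conductivities. If $(\nabla v_n)(R_n\,\cdot)\rightharpoonup0$ in $L^2(B_\rho)$, then $\av{\nabla v_n}1=o(\Gamma(R_n))$.
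\end{lemma}
\pf The first bound in (i) follows from \eqref{Gamma}, since $P_\sigma f$ is the gradient of a solution in $B_r$. The second is its dual. Part (ii) follows from (i) and \eqref{meyers}. In (iii), Rellich's theorem and Caccioppoli's inequality give $\av{\nabla v_n}{\rho R_n/2}\to0$, and we apply \eqref{Gamma}. \qed

Part (ii) also holds, with the same proof, when $P_\sigma$ is defined by the Dirichlet problem in a cube containing $B_{2r}$.

\subsection{Large-scale regularity}
In both models $\sigma$ is stationary and isotropic and has a finite range of dependence. Hence, almost surely, $\sigma(R\,\cdot)$ H-converges to a scalar constant $\bs$, and $(\nabla u)(R\,\cdot)\rightharpoonup\xi$ in $L^2_{\rm loc}$ \cite{JKO}. The constant $\bs$ lies strictly between $1$ and $k$.

We need the following result for uniformly elliptic stationary coefficients with a finite range of dependence. It is due to Gloria and Otto \cite{GO} and Gloria, Neukamm and Otto \cite{GNO}; see also \cite{AK}. Earlier versions, with any exponent below $d$, are in \cite{AKM,AS}.

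\begin{theorem}\label{LS}
There is $\delta_0>0$ such that for each $\delta\in(0,\delta_0]$ there are $c(\delta)>0$ and a random radius $r_\delta\ge1$ with $\PP(r_\delta>r)\le2e^{-c(\delta)r^d}$ and
\begin{align}
\inf_{c\in\RR}\av{u-\xi\cdot x-c}r&\le\delta r&&\mbox{for }r\ge r_\delta,\label{sub}\\
\av{\nabla v}r&\le C\av{\nabla v}R&&\mbox{for }r_{\delta_0}\le r\le R\mbox{ and every solution $v$ in }B_R .\label{mv}
\end{align}
\end{theorem}

By \eqref{sub} and Caccioppoli's inequality, $\av{\nabla u}r\le C$ for $r\ge r_{\delta_0}$. Therefore $Y\le C\Gamma(r_{\delta_0})$, and
\beq\label{upper}
\PP\big(Y>C\Gamma(R)\big)\le2e^{-cR^d}\qquad(R\ge1).
\eeq

Let $Y^{(r)}=\av{\nabla v}1$, where $v$ is the solution for $\sigma$ in $Q_r$ with $v=\xi\cdot x$ on $\p Q_r$. It depends only on the points of $\Pi$ in $Q_{r+3}$.

\begin{lemma}\label{local}
For all $\eta,a>0$ there is $T\ge1$ such that, for all $R\ge1$,
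$$\PP\big(|Y-Y^{(TR)}|>\eta\Gamma(R)\big)\le e^{-aR^d}.$$
\end{lemma}
\pf Choose $T_0\ge1$ with $\PP(r_{\delta_0}>T_0R)\le\frac12e^{-aR^d}$. For a given $\delta$, choose $T\ge T_0$ with $\PP(r_\delta>TR)\le\frac12e^{-aR^d}$. Suppose that neither event occurs. The function $u-v-c$ minimizes the energy in $Q_{TR}$ for its boundary values. Compare it with $\zeta(u-\xi\cdot x-c)$, where $\zeta=1$ on $\p Q_{TR}$ and $\zeta$ is supported in a layer of width $\sqrt\delta\,TR$. By \eqref{sub} and \eqref{meyers}, $\av{\nabla(u-v)}{TR}\le C\delta^{\theta/2}$. Then \eqref{mv} and \eqref{doubling} give $\av{\nabla(u-v)}1\le CT_0^{d/2}\delta^{\theta/2}\Gamma(R)$. Take $\delta$ small. \qed

\section{Estimates of the amplification function}
\subsection{The planar monotonicity formula}
The next two lemmas are essentially those of Piccinini and Spagnolo \cite{PS}. We prove them because we need the case of equality and a slightly wider class of weights. A \emph{checkerboard} is a function which takes two values on alternate quadrants, up to a rotation.

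\begin{lemma}\label{wirt}
Let $K\ge1$ and $\alpha=\alpha(K)$. Let $(a,b)$ be a measurable function on the unit circle with values in the convex hull of $\{(1/s,s):1\le s\le K\}$. Then
$$\int (f')^2/a\ \ge\ \alpha^2\int bf^2\qquad\mbox{whenever }\int bf=0 .$$
For $K>1$, equality holds for some $f\ne0$ if and only if $b=1/a$ is a checkerboard with values $1$ and $K$.
\end{lemma}
\pf Let $(f'/a)'=-\mu^2bf$ with $\mu>0$ and $f\neq0$. Write $f=\varrho\cos\vartheta$ and $f'/a=-\mu\sqrt K\varrho\sin\vartheta$. Then
$$0<\frac{\vartheta'}\mu=\sqrt K\,a\sin^2\vartheta+\frac{b\cos^2\vartheta}{\sqrt K}\le\max\Big\{\sqrt K\cos^2\vartheta+\frac{\sin^2\vartheta}{\sqrt K},\ \sqrt K\sin^2\vartheta+\frac{\cos^2\vartheta}{\sqrt K}\Big\},$$
because the middle expression is largest at $s=K$ or at $s=1$. Around the circle, $\vartheta$ increases by at least $2\pi$. Hence
$$2\pi\ge\frac8\mu\int_0^{\pi/4}\frac{d\vartheta}{\sqrt K\cos^2\vartheta+\sin^2\vartheta/\sqrt K}=\frac{2\pi\alpha}\mu .$$
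If $\mu=\alpha$ and $K>1$, then $b=1/a=K$ where $|\cos\vartheta|>|\sin\vartheta|$, and $b=1/a=1$ elsewhere. The four arcs so obtained have equal length. Conversely, suppose the checkerboard equals $K$ for angles $|\omega|<\pi/4$. Then $\cos\alpha\omega$ on that arc and a multiple of $\sin\alpha(\pi/2-\omega)$ on the next one extend by reflection to an eigenfunction, since $K\tan^2(\alpha\pi/4)=1$. \qed

\begin{lemma}\label{mono}
Let $d=2$, let $1\le s(x)\le K$, and let $A$ be symmetric with $sI\le A\le\Lambda sI$. If $\nabla\cdot A\nabla v=0$ in $B_R$, then $r^{-2\alpha(K)/\sqrt\Lambda}\int_{B_r}\nabla v\cdot A\nabla v$ is nondecreasing for $r\le R$.
\end{lemma}
\pf Let $E(r)=\int_{B_r}\nabla v\cdot A\nabla v$. On $\p B_r$, let $\nu$ and $\tau$ be the unit normal and tangent, and put $q=(\nu\cdot A\nabla v)/(\nu\cdot A\nu)^{1/2}$. Then $\nabla v\cdot A\nabla v\ge q^2+s(\p_\tau v)^2$. Let $c$ be the mean of $v$ on $\p B_r$ with weight $s$. For almost every $r$, Green's formula and Lemma \ref{wirt} give
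$$E(r)\le\Big(\Lambda\int_{\p B_r}s(v-c)^2\int_{\p B_r}q^2\Big)^{1/2}\le\frac{\sqrt\Lambda\,r}{\alpha(K)}\Big(\int_{\p B_r}s(\p_\tau v)^2\int_{\p B_r}q^2\Big)^{1/2}\le\frac{\sqrt\Lambda\,r}{2\alpha(K)}E'(r).\eqno\Box$$

In particular, in the plane, every solution for any conductivity satisfies
\beq\label{PS}
\av{\nabla v}r\le\sqrt K\,(R/r)^{1-\alpha}\av{\nabla v}R\qquad(r\le R).
\eeq

\begin{lemma}\label{GammaO}
In model {\rm(O)}, $cR^{1-\alpha}\le\Gamma(R)\le CR^{1-\alpha}$.
\end{lemma}
\pf The upper bound is \eqref{PS}. Let $\sigma_*$ be a checkerboard with values $1$ and $k$, and let $w=r^\alpha f(\omega)$ be the solution given by Lemma \ref{wirt}. Let $D$ be the union of all unit disks contained in $\{\sigma_*=k\}$. The corresponding admissible $\sigma$ differs from $\sigma_*$ only in $B_1$. The function $v=w+\psi$, with $\nabla\psi=P_\sigma((\sigma_*-\sigma)\nabla w)$, is a solution for $\sigma$, and $\av{\nabla v}R\le CR^{\alpha-1}$. If $\nabla v$ vanished in $B_1$, then $\psi$ would be an entire solution for $\sigma_*$ with finite energy, and hence constant. This is impossible, since $\nabla w\not\equiv0$ in $B_1$. \qed

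\subsection{Non-overlapping balls}
In this subsection we work in model (N). Let $s(\omega)$ be a conductivity depending only on $\omega=x/|x|$. Denote by $\alpha_j(\alpha_j+d-2)$, with $0=\alpha_0<\alpha_1\le\cdots$, the eigenvalues of $-s^{-1}\nabla\cdot s\nabla$ on the unit sphere.

\begin{lemma}\label{cone}
If $\sigma$ is admissible and $\sigma(r\,\cdot)$ H-converges to $s$ as $r\to\infty$, then $\gamma_-\ge(1-\alpha_1)/d$.
\end{lemma}
\pf We use a standard three-ball argument. Put $N(v,r)=\inf_c\av{\sqrt s\,(v-c)}r$, and fix $\beta>\alpha_1$ different from all $\alpha_j$. For a nonconstant solution $v$ for $s$, separation of variables gives $N(v,r)^2=\sum_{j\ge1}c_jr^{2\alpha_j}$ with $c_j\ge0$. By the Cauchy--Schwarz inequality,
\beq\label{three}
N(v,r/2)\ge2^{-\beta}N(v,r)\quad\Longrightarrow\quad N(v,r/4)>2^{-\beta}N(v,r/2).
\eeq
The same implication holds for nonconstant solutions for $\sigma$ in $B_r$, once $r\ge r_0$. Otherwise we rescale a sequence of counterexamples, normalize by $N(v,1/2)=1$, and pass to a limit which violates \eqref{three}.

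For large $R$, the solution in $B_R$ whose boundary value is a first nonconstant eigenfunction satisfies the hypothesis of \eqref{three} with $r=R$. Iteration and the inequalities of Poincar\'e and Caccioppoli give $\av{\nabla v}{r_0}\ge c(\beta)R^{1-\beta}\av{\nabla v}{R/2}$. Covering $B_{r_0}$ by unit balls, we obtain $\Gamma(R)\ge c(\beta)R^{1-\beta}$. Let $\beta\downarrow\alpha_1$. \qed

\begin{lemma}\label{Hlim}
Suppose that $\av{\nabla v}\rho\le C_0\rho^{\beta-1}\av{\nabla v}1$ for $0<\rho<1$, whenever $v$ is a solution in $B_1$ for an H-limit of $\sigma_n(r_n\,\cdot)$, with $\sigma_n$ admissible and $r_n\to\infty$. If $\beta\le 1$, then $\gamma_+\le(1-\beta)/d$.
\end{lemma}
\pf Fix a small $\rho$. By compactness and Caccioppoli's inequality, $\av{\nabla v}{\rho r}\le CC_0\rho^{\beta-1}\av{\nabla v}r$ for all admissible $\sigma$, all solutions in $B_r$, and all $r\ge r_0(\rho)$. Iterate this, and then let $\rho\to0$. \qed

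\noindent\textbf{Proof of Theorem \ref{thmE}.} The De Giorgi--Nash theorem gives $\gamma_+<1/d$. Take a periodic packing with cubic symmetry, or with hexagonal symmetry if $d=2$. Its effective conductivity is a scalar $s_0\ne1$. Keep only the balls centered in the cone where $(s_0-1)(d\omega_1^2-1)>0$. The H-limit $s$ equals $s_0$ in this cone and $1$ outside. The function $f=\omega_1$ has mean zero with weight $s$, and on the unit sphere
$$\int s\big(|\nabla f|^2-(d-1)f^2\big)=\int(s-1)(1-d\omega_1^2)<0 .$$
Hence $\alpha_1<1$, and $\gamma_->0$ by Lemma \ref{cone}.

Now let $d=2$. Passing to conjugate functions shows that $\gamma_\pm$ are the same for $k$ and $1/k$, so we assume $k>1$. The limit $s$ is a checkerboard, and therefore
\beq\label{s0}
\gamma_-\ge\tfrac12\big(1-\alpha(s_0)\big).
\eeq

Let $\kappa=k-1$ be small and $\Delta=\pi/\sqrt{12}$. The hexagonal packing with gaps $\kappa$ has $s_0=1+\Delta\kappa+O(\kappa^2)$. By Thue's theorem, the local volume fraction of any limit of packings is at most $\Delta$. The harmonic and arithmetic bounds then show that every H-limit $A$ satisfies $s'I\le A\le(1+C\kappa^2)s'I$ for some function $1\le s'\le1+\Delta\kappa$. Since $\alpha(1+t)=1-t/\pi+O(t^2)$, \eqref{s0} and Lemmas \ref{mono} and \ref{Hlim} give \eqref{low}.

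It suffices to prove \eqref{high} for $k\ge100$, with absolute constants. The square packing with gaps $k^{-2}$ has $s_0\ge ck/\log k$; compare \cite{MPM}. To see this, send a unit current along each row, crossing each gap uniformly in a strip of width $2/k$. It dissipates at most $C/k$ in a gap. Inside a disk we continue it by the solution to the Neumann problem, whose data are $O(k)$ on two arcs of length $O(1/k)$. This dissipates at most $C(\log k)/k$. The dual variational principle gives the claim, and \eqref{s0} gives the upper bound in \eqref{high}.

For the lower bound, we show that every H-limit satisfies $I\le A\le(Ck/\log k)I$. Consider a packing with centers $x_i$. Let $d_i$ be the distance to the $i$-th disk, and $d_i'$ the distance to the union of the other disks and $\RR^2\setminus B_2(x_i)$. For a unit vector $e$, put
$$v_0=e\cdot x+\sum_i\frac{d_i'}{d_i+d_i'}\,e\cdot(x_i-x).$$
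This function is constant on each disk, and $v_0-e\cdot x$ is bounded. Outside the disks, $|\nabla v_0|\le C+C\sum(d_i+d_j)^{-1}$, where the sum is over nearby pairs. The midpoints of the gaps narrower than $1/10$ are at least $1/2$ apart. Let $\zeta$ equal $1$ within distance $k^{-1/2}$ of these midpoints, equal $0$ beyond distance $1/4$, and be logarithmic in between. On each unit square,
$$\int(\zeta^2+|\nabla\zeta|^2)\le\frac C{\log k},\qquad\int(1-\zeta)^2|\nabla v_0|^2\le C+C\int_{k^{-1/2}}^1\frac{dt}{t^2}\le C\sqrt k .$$
So $v=v_0+\zeta(e\cdot x-v_0)$ has energy at most $Ck/\log k$ on each unit square, and $v-e\cdot x$ is bounded. Lower semicontinuity gives $e\cdot Ae\le Ck/\log k$. We conclude by Lemma \ref{mono}, with $s=1$ and $K=1$, and Lemma \ref{Hlim}. \qed

\section{Tail estimates for $\nabla u$}
The results of this section hold in both models.

\subsection{Prescribing the inclusions in a ball}
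Fixing every center with an accuracy that is a power of $1/R$ would have probability of order $e^{-CR^d\log R}$. We avoid the logarithm by asking for high accuracy only near the origin.

\begin{lemma}\label{plant}
Let $\eta>0$. There is $C(\eta)$ such that, for all large $R$ and every admissible $\sigma_0$, there is an event $\Ecal$ with the following properties. It depends only on $\Pi\cap B_{R+3}$, and $\PP(\Ecal)\ge e^{-C(\eta)R^d}$. On $\Ecal$, let $\tilde\sigma=\sigma_0$ in $B_R$ and $\tilde\sigma=\sigma$ elsewhere. Then every solution $\tilde u$ for $\tilde\sigma$ in $B_{2R}$ satisfies
\beq\label{planted}
\av{P_\sigma((\tilde\sigma-\sigma)\nabla\tilde u)}1\le\eta\,\Gamma(R)\av{\nabla\tilde u}{2R}.
\eeq
The same holds for the Dirichlet version of $P_\sigma$ in a cube containing $B_{2R}$.
\end{lemma}
\pf Put $r_j=2^{-j}R$ and $\ep_j=2^{-jN}\ep$, where $N=d/\theta$ in model (N) and $N=1/2$ in model (O). We construct $\Ecal$ so that
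\beq\label{tol}
|\{\sigma\ne\sigma_0\}\cap B_{r_j}|\le C\ep_jr_j^d\qquad\mbox{whenever }r_j\ge1 .
\eeq
By Lemma \ref{basic}(ii), the left side of \eqref{planted} is then at most $C\sum_j\ep_j^\theta\Gamma(r_j)\av{\nabla\tilde u}{2r_j}$. The product $\Gamma(r_j)\av{\nabla\tilde u}{2r_j}$ is at most $2^{jd/2}\Gamma(R)\av{\nabla\tilde u}{2R}$. In model (O) it is at most $C\Gamma(R)\av{\nabla\tilde u}{2R}$, by \eqref{PS} and Lemma \ref{GammaO}. In both cases \eqref{planted} follows if $\ep$ is small.

\emph{Model} (N). Choose $m$ with $r_m$ comparable to $R/\log R$. For $j<m$, cut the shell $B_{r_j}\setminus B_{r_{j+1}}$ into cells by a cubic grid of side $1/\ep_j$. The ball $B_{r_m}$ is one more cell. Keep only those balls of $\sigma_0$ which lie in a cell, at distance at least $1$ from its boundary.

In a cell of the $j$-th shell, dilate the set of centers by $1+\ep_j^2$ about the center of the cube, and surround each new center by a ball of radius $\ep_j^2/2$. In $B_{r_m}$, do the same about the origin with $R^{-N-2}$ in place of $\ep_j^2$. Let $\Ecal$ be the event that $\Pi$ has exactly one point in each of these small balls and no other point in $B_{R+3}$. These points are more than $2$ apart, so all of them are retained as centers. The discarded and the displaced balls contribute at most $C(\ep_j+1/r_j)r_j^d$ to the measure in the $j$-th shell. Inside $B_{r_m}$ the displacements are $O(R^{-N-1})$. This gives \eqref{tol} for large $R$. Moreover,
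$$-\log\PP(\Ecal)\le CR^d+C\sum_{j<m}r_j^d\log(1/\ep_j)+Cr_m^d\log R\le C(\ep)R^d .$$

\emph{Model} (O). Divide each unit lattice square which meets $B_{R+1}$ into equal small squares. Their side is comparable to $\ell=\ep((1+r)/R)^{1/2}$, where $r$ is the distance from the unit square to the origin. Let $\Ecal$ be the event that $\Pi$ has exactly one point in each small square containing a center of $\sigma_0$, and no point in the others. Let $\delta(x)$ be the distance to the set of centers of $\sigma_0$. On $\Ecal$, in $B_R$, we have $\sigma\ne\sigma_0$ only where $|\delta-1|\le C\ell$. The function $\delta$ is semiconcave where $\delta>1/2$, so its level sets near $1$ have bounded length in each unit square. The coarea formula gives \eqref{tol}. Summing over the unit squares, we get $-\log\PP(\Ecal)\le C\sum\ell^{-2}\log(1/\ell)\le C(\ep)R^2$. \qed

\subsection{Excitation by a uniform field}
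Let $R_n\to\infty$, let $\sigma_n$ be admissible, and let $v_n$ be nonconstant solutions for $\sigma_n$ in $B_{R_n}$ with
\beq\label{extremal}
\av{\nabla v_n}1\ge\tfrac12\Gamma(R_n)\av{\nabla v_n}{R_n}.
\eeq
Let $S$ be either empty or a ball at positive distance from $B_1$. Define $\tau_n^S$ to be $\sigma_n$ in $B_{R_n}$, $1$ in $R_nS$, and $\bs$ elsewhere. Let $U_n^S$ be the entire solution for $\tau_n^S$ with $\nabla U_n^S-\xi\in L^2(\RR^d)$. We omit $S$ when it is empty.

\begin{lemma}\label{excite}
There are $S$ and $c_0>0$ such that $\av{\nabla U_n^S}1\ge c_0\Gamma(R_n)$ along a subsequence.
\end{lemma}
\pf Put $f_n=\chi(B_1)\nabla v_n/\|\nabla v_n\|_{L^2(B_1)}$ and $\nabla G_n=P_{\tau_n}f_n$, and set
$$g_n(y)=\frac{R_n^d}{\Gamma(R_n)}\nabla G_n(R_ny),\qquad e_n(y)=\nabla U_n(R_ny).$$
By Lemma \ref{basic}(i), $\|g_n\|_{L^2(|y|>1/2)}\le C$.

We first show that $g_n$ is not small outside $B_1$. Extend $v_n$ from $B_{R_n}$ to a function $\tilde v_n$ on $\RR^d$. Extend $G_n$ from the exterior of $B_{R_n}$ to a function $\tilde G_n$ on $\RR^d$. Both extensions can be made with Dirichlet integrals bounded by a constant times the original ones. The equations for $G_n$ and $v_n$ give
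$$\|\nabla v_n\|_{L^2(B_1)}=\int\tau_n\nabla G_n\cdot\nabla\tilde v_n=\int\tau_n\nabla\tilde G_n\cdot\nabla\tilde v_n\le C\|\nabla G_n\|_{L^2(|x|>R_n)}\|\nabla v_n\|_{L^2(B_{R_n})}.$$
With \eqref{extremal}, this yields $\|g_n\|_{L^2(|y|>1)}\ge c$.

By \eqref{meyers}, $|g_n|^2$ does not concentrate near $|y|=1$. In $|y|>1$, $g_n$ is the gradient of a harmonic function of finite energy, so expansion in spherical harmonics gives $\int_{|y|>T}|g_n|^2\le C/T$. Hence a subsequence converges locally uniformly in $|y|>1$ to $g=\nabla G\not\equiv0$. Here $G$ is harmonic and has a limit at infinity. Since $e_n-\xi$ is bounded in $L^2$, we may also assume that $e_n\to e$ locally uniformly in $|y|>1$, with $e(y)\to\xi$ at infinity.

We claim that $g\cdot e\not\equiv0$. Otherwise $G$ is constant along the integral curves of $e$. The curves starting in the half-space $y\cdot\xi>T$, with $T$ large, go to infinity. So $G$ is constant in this half-space, and hence everywhere, a contradiction.

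Fix $y_0$ with $|y_0|>1$ and $g(y_0)\cdot e(y_0)\neq0$, and let $S=B_s(y_0)$. Since
$$\nabla U_n^S-\nabla U_n=P_{\tau_n}\big((\bs-1)\chi(R_nS)\nabla U_n^S\big),$$
self-adjointness gives
\beq\label{recip}
\int f_n\cdot(\nabla U_n^S-\nabla U_n)=(\bs-1)\,\Gamma(R_n)\int_Sg_n(y)\cdot\nabla U_n^S(R_ny)\,dy .
\eeq
We evaluate the last integral as in the usual small inclusion expansion. Let $\nabla\psi$ be the perturbation of the uniform field $e_n(y_0)$ caused by a ball $S$ of conductivity $1$ in a homogeneous medium $\bs$. Then $e_n(y_0)+\nabla\psi=\mu e_n(y_0)$ in $S$, with $\mu=d\bs/(1+(d-1)\bs)$, and $\nabla\psi=O(s^d)$ in $B_1$. The field $e_n+\nabla\psi$ satisfies the rescaled equation for $\tau_n^S$, up to the divergence of
$$(1-\bs)\chi(S)\big(e_n-e_n(y_0)\big)+\big(\tau_n(R_n\,\cdot)-\bs\big)\chi(B_1)\nabla\psi .$$
The $L^2$ norm of this error is $O(s^{1+d/2}+s^d)=o(s^{d/2})$, uniformly in $n$. Thus the last integral in \eqref{recip} is $|S|\big(\mu\,g_n(y_0)\cdot e_n(y_0)+o(1)\big)$ as $s\to0$, uniformly in $n$.

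Fix a small $s$. Since $\bs\ne1$, \eqref{recip} is at least a positive constant times $\Gamma(R_n)$ in absolute value, for large $n$. So either $U_n^S$ or $U_n$ has the required property along a subsequence. \qed

\subsection{The lower bound}
\begin{prop}\label{lower}
There are $c,C>0$ such that $\PP(Y>c\Gamma(R))\ge e^{-CR^d}$ for all large $R$.
\end{prop}
\pf Suppose not. Then there are $R_n'\to\infty$ with $\PP(Y>\Gamma(R_n')/n)<e^{-n(R_n')^d}$. By \eqref{Gamma}, there are $R_n\le R_n'$, $\sigma_n$ and $v_n$ which satisfy \eqref{extremal} and $\Gamma(R_n)\ge\Gamma(R_n')/2$. Since $\Gamma$ is unbounded by section 3, $R_n\to\infty$.

Take $S$, $c_0$ and the subsequence from Lemma \ref{excite}. We may assume that $\tau_n^S(R_n\,\cdot)$ H-converges to some $A$. Let $\Ecal_n$ be the event of Lemma \ref{plant} for $\sigma_n$, $R_n$ and a small $\eta$, together with the event that $\Pi$ has no point in $R_nS$. Then $\PP(\Ecal_n)\ge e^{-C'R_n^d}$, with $C'$ independent of $n$. It suffices to prove that
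\beq\label{cond}
\PP\big(Y>\tfrac12c_0\Gamma(R_n)\,\big|\,\Ecal_n\big)\to1 .
\eeq

Start from an unconditioned process, with conductivity $\sigma$ and potential $u$. Replace its points in $B_{R_n+3}\cup R_nS$ by an independent sample conditioned on $\Ecal_n$. The resulting conductivity $\sigma_n'$ has the conditional law. Let $\tilde\sigma_n$ equal $\sigma_n$ in $B_{R_n}$ and $\sigma_n'$ elsewhere. Let $u_n'$ and $\tilde u_n$ be the entire solutions for $\sigma_n'$ and $\tilde\sigma_n$ whose gradients differ from $\nabla u$ by elements of $L^2(\RR^d)$.

The function $u_n'$ is the potential \eqref{eqn} of $\sigma_n'$. Indeed, the difference $w$ of the two is an entire solution, and $\av{\nabla w}r\to0$ as $r\to\infty$ by \eqref{sub} and Caccioppoli's inequality. So $\nabla w=0$ by \eqref{mv}.

The following holds almost surely. By locality, $\tilde\sigma_n(R_n\,\cdot)$ H-converges to $A$. By the energy estimate and the ergodic theorem, the upper limits of $R_n^{-d/2}\|\nabla\tilde u_n-\nabla u\|_{L^2}$ and $\av{\nabla\tilde u_n}{2R_n}$ are bounded by a deterministic constant $C_1$, independent of $\eta$. Hence $(\nabla\tilde u_n)(R_n\,\cdot)$ and $(\nabla U_n^S)(R_n\,\cdot)$ have the same weak limit, namely the gradient of the unique entire solution for $A$ whose gradient is in $\xi+L^2$. Lemma \ref{basic}(iii) gives $\av{\nabla\tilde u_n-\nabla U_n^S}1=o(\Gamma(R_n))$.

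Finally, $\nabla u_n'-\nabla\tilde u_n=P_{\sigma_n'}((\tilde\sigma_n-\sigma_n')\nabla\tilde u_n)$. By \eqref{planted},
$$\liminf_n\av{\nabla u_n'}1/\Gamma(R_n)\ge c_0-C_1\eta .$$
For small $\eta$ this proves \eqref{cond}. \qed

\section{Asymptotics of the tail for overlapping disks}
We now work in model (O). By \eqref{upper}, Proposition \ref{lower} and Lemma \ref{GammaO},
\beq\label{J}
J:=\liminf_{R\to\infty}\ -R^{-2}\log\PP(Y>R^{1-\alpha})\in(0,\infty).
\eeq
To prove \eqref{tailO}, we show that this is a limit. For that we transfer both the probability and the field of a configuration from one scale to all larger scales.

\subsection{The probability of a macroscopic medium}
Large deviations of effective conductivities were considered by Kozlov \cite{Ko}. We need only the following tiling argument. Neighborhoods refer to H-convergence on a fixed square $Q_T$.

\begin{lemma}\label{tile}
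Let $A$ be a matrix field on $Q_T$ and let $R_n\to\infty$. Suppose that
$$\PP(\sigma(R\,\cdot)\in\Ucal)\ge e^{-(J+o(1))R^2}$$
along $R=R_n$ for every neighborhood $\Ucal$ of $A$. Then the same holds as $R\to\infty$ through all real values.
\end{lemma}
\pf For a square $Q$ and a field $A'$, define the matrices $a(Q,A')$ and $b(Q,A')$ by
$$e\cdot ae=\min_v\frac1{|Q|}\int_Q\nabla v\cdot A'\nabla v,\qquad e\cdot be=\min_j\frac1{|Q|}\int_Qj\cdot(A')^{-1}j .$$
Here $v-e\cdot x\in H_0^1(Q)$, and $j-e$ is the rotated gradient of a function in $H^1_0(Q)$. Both matrices are H-continuous in $A'$. By Meyers' estimate, they change by $o(1)$, uniformly, when $A'$ is altered on a fraction $o(1)$ of $Q$.

Fix an open neighborhood $\Ucal$ of $A$. Divide $Q_T$ into equal squares $Q^i$, and let $a_i$ and $b_i$ be the means of $A$ and $A^{-1}$ on $Q^i$. By Lebesgue's differentiation theorem, we can choose the squares and $\ep>0$ so small that
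\beq\label{sandwich}
A'\le(1+2\ep)a_i\ \mbox{ and }\ (A')^{-1}\le(1+2\ep)b_i\ \mbox{ on every }Q^i\quad\Longrightarrow\quad A'\in\Ucal ,
\eeq
since such a field $A'$ is close to $A$ in $L^1$.

Let $\sigma^i$ be the conductivity generated by the points of $\Pi$ in $R_nQ^i$ alone. Let $F_i$ be the event that $a(R_nQ^i,\sigma^i)\le(1+\ep)a_i$ and $b(R_nQ^i,\sigma^i)\le(1+\ep)b_i$. These events are independent. We have $a(Q^i,A)\le a_i$ and $b(Q^i,A)\le b_i$, and $\sigma^i=\sigma$ on $R_nQ^i$ except in a layer of width one. Hence, for large $n$, all the $F_i$ occur whenever $\sigma(R_n\,\cdot)$ lies in a sufficiently small fixed neighborhood of $A$. Therefore $\prod_i\PP(F_i)\ge e^{-(J+\delta_n)R_n^2}$ with $\delta_n\to0$.

Fix a large $n$, and let $R\to\infty$. Fill each $RQ^i$, up to a vanishing fraction, by at most $(R/R_n)^2$ disjoint translates of $R_nQ^i$. Require the corresponding translate of $F_i$ to occur in each tile. This event has probability at least $e^{-(J+\delta_n)R^2}$. On it, the matrices $a$ and $b$ of $\sigma$ in each tile are at most $(1+2\ep)a_i$ and $(1+2\ep)b_i$.

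Let $A'$ be an H-limit, as $R\to\infty$, of rescaled realizations from these events. Gluing the minimizers of the tiles shows that $a(Q,A')\le(1+2\ep)a_i$ and $b(Q,A')\le(1+2\ep)b_i$ for every square $Q\subset Q^i$. Shrinking $Q$ to a Lebesgue point and using \eqref{sandwich}, we get $A'\in\Ucal$. By compactness, $\sigma(R\,\cdot)\in\Ucal$ on the whole event for all large $R$. Now let $n\to\infty$. \qed

\subsection{Lengthening a funnel}
For a conductivity $\sigma_0$, let $Y^{(r)}(\sigma_0)$ be the quantity $Y^{(r)}$ computed with $\sigma_0$.

\begin{lemma}\label{stretch}
Let $T\ge1$, $t>0$ and $R_n\to\infty$. Let $\sigma_n$ be admissible, with $Y^{(TR_n)}(\sigma_n)\ge tR_n^{1-\alpha}$. After passing to a subsequence, there are admissible conductivities $\sigma_{n,R}$, for $R\ge2R_n$, such that
\begin{itemize}
\item[\rm(i)] $\sigma_{n,R}(Ry)=\sigma_n(R_ny)$ for $|y|\ge2R_n^{-1/2}$;
\item[\rm(ii)] $Y^{(TR)}(\sigma_{n,R})\ge(t-o(1))R^{1-\alpha}$ as $n\to\infty$, uniformly in $R$.
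\end{itemize}
\end{lemma}
\pf Let $u_n$ be the solution defining $Y^{(TR_n)}(\sigma_n)$, and let $E_n(r)=\int_{B_r}\sigma_n|\nabla u_n|^2$. The function $r^{-2\alpha}E_n(r)$ is nondecreasing by Lemma \ref{mono}. It is comparable to $R_n^{2-2\alpha}$ at $r=1$ and at $r=R_n$, with constants depending on $t$ and $T$. Its logarithm thus has bounded variation on $[1,R_n]$. So there are radii $r_n\in[R_n^{1/4},R_n^{1/2}]$ with
$$r_nE_n'(r_n)/E_n(r_n)\to2\alpha .$$
We choose them outside the null set of radii where the traces used below are not defined.

\emph{Step 1: the limit on the circle.} On the circle $r=r_n$, let $s_n(\omega)=\sigma_n$, and let $c_n$ be the mean of $u_n$ with weight $s_n$. Put
$$m_n=E_n(r_n)^{1/2},\qquad f_n=(u_n-c_n)/m_n,\qquad h_n=r_n\p_ru_n/m_n .$$
Green's formula gives $\int s_nf_nh_n\,d\omega=1$. Consequently
$$\frac{r_nE_n'(r_n)}{E_n(r_n)}-2\alpha=\int s_n(h_n-\alpha f_n)^2\,d\omega+\int s_n\big((f_n')^2-\alpha^2f_n^2\big)\,d\omega .$$
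Both integrals are nonnegative by Lemma \ref{wirt}, so both tend to zero. In particular $\int s_nf_n^2\to1/\alpha$, and $f_n$ is bounded in $H^1$.

Pass to a subsequence such that $f_n\rightharpoonup f$ in $H^1$, $s_n\rightharpoonup b$ and $1/s_n\rightharpoonup a$. Then $f\ne0$ and $\int bf=0$. Since $\int s_n(f_n')^2\ge\int(2f_n'\phi-\phi^2/s_n)$ for every $\phi\in L^2$, we have
$$\int(f')^2/a\le\liminf\int s_n(f_n')^2=\alpha^2\int bf^2 .$$
Apply Lemma \ref{wirt}, after dividing the conductivities by $\min(1,k)$. It shows that $b=1/a$ is a checkerboard $\sigma_*$ with values $1$ and $k$, and that $f$ is an eigenfunction. So $r^\alpha f(\omega)$ is a solution for $\sigma_*$. As $\sigma_*$ takes only the extreme values, $s_n\to\sigma_*$ in $L^1$. Therefore
\beq\label{match}
f_n\to f\quad\mbox{in }H^{1/2},\qquad s_nh_n\to\alpha\sigma_*f\quad\mbox{in }L^2 .
\eeq

\emph{Step 2: inserting the checkerboard.} Put $\lambda=R/R_n\ge2$, and define
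$$(\hat\sigma,W)=\begin{cases}
\big(\sigma_n(x),\ u_n(x)-c_n\big),&|x|<r_n,\\
\big(\sigma_*(\omega),\ m_n(|x|/r_n)^\alpha f(\omega)\big),&r_n<|x|<\lambda r_n,\\
\big(\sigma_n(x/\lambda),\ \lambda^\alpha(u_n(x/\lambda)-c_n)\big),&|x|>\lambda r_n .
\end{cases}$$
The function $W$ is a solution for $\hat\sigma$ in each of the three regions. On $\p Q_{TR}$ it equals $\lambda^{\alpha-1}\xi\cdot x$ plus a constant. Consider the jumps of $W$ and of $\hat\sigma r\p_rW$ as functions of $\omega$, in $H^{1/2}$ and $L^2$ respectively. By \eqref{match}, they are $o(m_n)$ on the inner circle and $o(\lambda^\alpha m_n)$ on the outer one. The jumps of the flux have mean zero.

For each circle, solve the transmission problem for $\hat\sigma$ in $Q_{TR}$ with the opposite jumps on that circle and zero boundary values. The Dirichlet integral in the plane is scale invariant. So the two corrections $W_1$ and $W_2$ have gradients of $L^2$ norm $o(m_n)$ and $o(\lambda^\alpha m_n)$. They are solutions in $B_{r_n}$ and $B_{\lambda r_n}$, respectively. By \eqref{PS},
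$$\av{\nabla W_1}1+\av{\nabla W_2}1=o(r_n^{-\alpha}m_n)=o(R_n^{1-\alpha}).$$
Up to a constant, $\hat u=\lambda^{1-\alpha}(W+W_1+W_2)$ is the solution for $\hat\sigma$ with boundary values $\xi\cdot x$. Hence $\av{\nabla\hat u}1\ge(t-o(1))R^{1-\alpha}$.

\emph{Step 3: admissibility.} Let $\sigma_{n,R}$ correspond to the union of all open unit disks on which $\hat\sigma=k$ almost everywhere. A disk of radius $\lambda$ is a union of unit disks, and so is a quadrant away from its vertex. Therefore $\sigma_{n,R}$ differs from $\hat\sigma$ only within distance $2$ of the two circles. This gives (i). By Lemma \ref{basic}(ii) and \eqref{PS}, the modification changes $Y^{(TR)}$ by at most $C(T)r_n^{-\theta}R^{1-\alpha}$. This gives (ii). \qed

\subsection{Proof of \eqref{tailO}}
Fix $0<\eta<1/4$. By Lemmas \ref{local} and \ref{GammaO}, there is $T$ such that
\beq\label{locT}
\PP\big(|Y-Y^{(TR)}|>\eta R^{1-\alpha}\big)\le e^{-(J+1)R^2}\qquad(R\ge1).
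\eeq
Let $R_n$ realize the lower limit in \eqref{J}. The events $F_n=\{Y^{(TR_n)}>(1-\eta)R_n^{1-\alpha}\}$ have probability at least $e^{-(J+o(1))R_n^2}$.

The laws of $\sigma(R_n\,\cdot)|_{Q_T}$ conditioned on $F_n$ are measures on a compact metric space, so a subsequence converges weakly. Let $A$ be a point in the support of the limit. Then $A$ satisfies the hypothesis of Lemma \ref{tile}. Also, there are realizations $\sigma_n$ in $F_n$ such that $\sigma_n(R_n\,\cdot)$ H-converges to $A$. Apply Lemma \ref{stretch} to them with $t=1-\eta$.

Let $R\to\infty$ through all real values, and choose $n=n(R)\to\infty$ with $R\ge2R_n$. Put $\sigma_R=\sigma_{n(R),R}$. Then $\sigma_R(R\,\cdot)$ H-converges to $A$, and
$$Y^{(TR)}(\sigma_R)\ge(1-\eta-o(1))R^{1-\alpha}.$$
By Lemma \ref{tile} and a diagonal argument, there are neighborhoods $\Ucal_R$ shrinking to $A$ such that $\Ecal_R'=\{\sigma(R\,\cdot)\in\Ucal_R\}$ has probability at least $e^{-(J+o(1))R^2}$.

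Let $\eta'$ and $\rho$ be small, to be fixed below. Let $\Ecal_R$ be the event of Lemma \ref{plant} for $\sigma_R$, the radius $\rho R$ and the accuracy $\eta'$. Take a process conditioned on $\Ecal_R'$, and replace its points in $B_{\rho R+3}$ by an independent sample conditioned on $\Ecal_R$. The law of the result has density at most $1/(\PP(\Ecal_R')\PP(\Ecal_R))$ with respect to the law of $\Pi$. Let $\sigma'$ be its conductivity, and let $\tilde\sigma$ equal $\sigma_R$ in $B_{\rho R}$ and $\sigma'$ elsewhere.

For any choice of realizations, $\tilde\sigma(R\,\cdot)$ H-converges to $A$, by locality. So the rescaled Dirichlet solutions for $\tilde\sigma$ and $\sigma_R$ have the same weak limit, and Lemma \ref{basic}(iii) gives
$$Y^{(TR)}(\tilde\sigma)=Y^{(TR)}(\sigma_R)+o(R^{1-\alpha}).$$
Let $\tilde u$ be the Dirichlet solution for $\tilde\sigma$. By \eqref{planted} and \eqref{PS},
$$|Y^{(TR)}(\sigma')-Y^{(TR)}(\tilde\sigma)|\le\eta'\,\Gamma(\rho R)\av{\nabla\tilde u}{2\rho R}\le C(T)\eta'R^{1-\alpha},$$
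where $C(T)$ does not depend on $\rho$.

First choose $\eta'$ with $C(T)\eta'\le\eta/2$. Then choose $\rho$ so small that $\PP(\Ecal_R)\ge e^{-\eta R^2}$. For large $R$ we have $Y^{(TR)}(\sigma')>(1-2\eta)R^{1-\alpha}$ for all realizations. Therefore
$$\PP\big(Y^{(TR)}>(1-2\eta)R^{1-\alpha}\big)\ge\PP(\Ecal_R')\PP(\Ecal_R)\ge e^{-(J+\eta+o(1))R^2}.$$
By \eqref{locT}, the same lower bound holds for $\PP(Y>(1-3\eta)R^{1-\alpha})$. Since $\eta$ is arbitrary, the lower limit in \eqref{J} is a limit. With $t=R^{1-\alpha}$ we have $R^2=t^{1/\gamma}$, and \eqref{tailO} follows. \qed

\section{The largest field in $B_L$}
Put $M_L=\max_{|x|\le L}Y(x)$.

\begin{lemma}\label{trials}
Let $b,\ep,\eta>0$ and $R=b(\log L)^{1/d}$. Suppose that $\PP(Y>t_L)\ge L^{-d+\ep}$ for all large $L$. Then $\PP(M_L<t_L-2\eta\Gamma(R))\le C/L$ for all large $L$.
\end{lemma}
\pf Apply Lemma \ref{local} with $e^{-aR^d}=L^{-d-1}$. Then $Y^{(TR)}>t_L-\eta\Gamma(R)$ with probability at least $\frac12L^{-d+\ep}$. The ball $B_L$ contains $L^{d-o(1)}$ disjoint translates of $Q_{TR+3}$, and the corresponding translates of $Y^{(TR)}$ are independent. So at least one of them exceeds $t_L-\eta\Gamma(R)$, except with probability at most $\exp(-L^{\ep/2})$. Except with probability $C/L$, every one of them is within $\eta\Gamma(R)$ of the value of $Y$ at the center of its cube. \qed

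For $0<\ep<1/(2d)$, \eqref{meyers} gives
\beq\label{net}
M_L\le(1+C\ep^\theta)\max\{Y(x):x\in\ep\mathbb Z^d,\ |x|\le L+6\}.
\eeq
Indeed, the unit ball about any point differs from the unit ball about the nearest lattice point $x$ by a set of measure $O(\ep)$. Moreover, $B_4(x)$ is covered by a bounded number of unit balls centered at lattice points.

\medskip\noindent\textbf{Proof of Theorem \ref{thmO}.} It remains to prove \eqref{maxO}. Let $t_\pm=((2\pm\delta)J^{-1}\log L)^\gamma$ with $0<\delta<1$. By \eqref{tailO}, $\PP(Y>t_\pm)=L^{-2\mp\delta+o(1)}$. A union bound and \eqref{net} give $M_L\le(1+C\ep^\theta)t_+$, except with probability $L^{-\delta+o(1)}$. Lemmas \ref{trials} and \ref{GammaO} give $M_L\ge t_--C\eta(\log L)^\gamma$, except with probability $C/L$. Apply the Borel--Cantelli lemma along $L=2^j$, and use the monotonicity of $M_L$. Then let $\delta,\ep,\eta\to0$. \qed

\noindent\textbf{Proof of Theorem \ref{thmN}.} Let $R=b(\log L)^{1/d}$. If $b$ is large, then \eqref{upper} and \eqref{net} give $M_L\le C\Gamma(R)$, except with probability $C/L$. If $b$ is small, then Proposition \ref{lower} gives $\PP(Y>c\Gamma(R))\ge L^{-1}$. Lemma \ref{trials} then gives $M_L\ge\frac c2\Gamma(R)$, except with probability $C/L$. By \eqref{doubling}, in both cases $\Gamma(R)$ is comparable to $\Gamma((\log L)^{1/d})$. By \eqref{LV},
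$$M_{L-1}\le\|\nabla u\|_{L^\infty(B_L)}\le CM_{L+2}.$$
The Borel--Cantelli lemma along $L=2^j$ completes the proof. \qed

\end{document}
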